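\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Topological 2-generation of the classical diffeomorphism groups}
\author{Claude}
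\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The classical diffeomorphism groups of a closed connected manifold are the
  simple groups associated with a smooth structure, a volume form, a symplectic
  form, or a contact structure. They are topological groups in the
  $C^\infty$-topology. We determine how many elements are needed to generate a
  dense subgroup of such a group. The answer is two, on every manifold and for
  each of the four structures. Moreover, one of the generators can be any
  non-identity element, and the other can then be taken arbitrarily close to the
  identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq 1$.
Diffeomorphisms, forms and vector fields are of class $C^\infty$ unless we say
otherwise. The group $\Diff(M)$ of all diffeomorphisms of $M$ is a Polish group
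in the $C^\infty$-topology, and closures of subgroups are taken in $\Diff(M)$.
The time-one map of a vector field $X$ is denoted by $e^X$.

We equip $M$ with one of four structures, and write $\Aut(M)$ for the group of
diffeomorphisms preserving it. Each structure determines a normal subgroup $G$
of $\Aut(M)$, and a Lie algebra $\g$ of vector fields whose flows lie in $G$.
\begin{enumerate}[\rm (i)]
  \item \emph{No further structure.} Here $G$ is the identity component of
    $\Diff(M)$, and $\g$ consists of all vector fields.
  \item \emph{A volume form $\mu$, with $n\geq 3$.} Here $G$ is the kernel of
    the flux homomorphism on the identity component of $\Aut(M)$, and $\g$
    consists of those $X$ for which $\iota_X\mu$ is exact.
  \item \emph{A symplectic form $\omega$.} Here $G$ is the group of Hamiltonian
    diffeomorphisms, and $\g$ consists of those $X$ for which $\iota_X\omega$
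    is exact.
  \item \emph{A co-oriented contact structure $\xi$, with $n\geq 3$.} Here $G$
    is the identity component of $\Aut(M)$, and $\g$ consists of the contact
    vector fields.
\end{enumerate}
The groups $G$ are the \emph{classical diffeomorphism groups}. The following
theorem is due to Thurston in cases (i) and (ii), to Banyaga in case (iii), and
to Rybicki in case (iv).

\begin{thm}[cf. \cite{Ba78, Ba97, Ry, Th}]\label{thm-simple}
  In each of the four cases, the group $G$ is simple.
\end{thm}

A topological group is \emph{topologically $k$-generated} if some $k$ of its
elements generate a dense subgroup. Our subject is the problem of finding the
least such $k$ for the groups $G$, and of deciding which elements can occur as
generators. For $f\in\Aut(M)$, put
\[
  D_f=\{g\in G : G\subseteq \overline{\langle f,g\rangle}\}.
\]
One cannot expect $D_f$ to be dense in $G$. If $f$ is the identity on an open
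set, then the elements of $G$ with a non-degenerate fixed point in that set form
an open set which misses $D_f$. Our main theorem shows that $D_f$ is
nevertheless non-empty whenever $f\neq\id$.

\begin{thm}\label{thm-main}
  In each of the cases {\rm (i)--(iv)}, let $f\in \Aut(M)$ be different from the
  identity. Then there is $X\in\g$ such that $e^{X/N}\in D_f$ for all
  sufficiently large integers $N$. In particular, every non-identity element of
  $G$ belongs to a pair which generates a dense subgroup of $G$.
\end{thm}

\begin{cor}\label{cor-main}\mbox{}
  \begin{enumerate}[\rm (a)]
    \item The least number of topological generators of $G$ is $2$, and a
      generating pair can be found in every neighbourhood of the identity.
    \item For $1\leq r\leq\infty$, the identity component of the group of
      $C^r$-diffeomorphisms of $M$ is topologically $2$-generated.
    \item The group $\Diff(M)$ is topologically finitely generated if and only
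      if the mapping class group $\pi_0\Diff(M)$ is finitely generated. If the
      latter is generated by $k\geq 1$ elements, then $\Diff(M)$ is
      topologically $(k+1)$-generated.
  \end{enumerate}
\end{cor}

Topological $2$-generation was established for compact connected metrizable
groups by Schreier and Ulam \cite{SU}, and for connected semisimple Lie groups
by Kuranishi \cite{Ku}. For automorphism groups of homogeneous structures see
\cite{KS, KR}. Results with a prescribed generator were obtained by Guralnick
and Kantor for finite simple groups \cite{GK}, by Darji and Mitchell for the
symmetric group, the rationals and the random graph \cite{DM08, DM11}, and by
Jonu\v{s}as and Mitchell for the other ultrahomogeneous graphs \cite{JM}.

The closest results for diffeomorphisms known to us are the following. Akhmedov
and Cohen \cite{AC} proved that the groups of orientation-preserving
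$C^1$-diffeomorphisms of the interval and the circle are topologically finitely
generated. Andrist and Wold \cite{AW} found $2$-generated dense groups of
holomorphic automorphisms of $\mathbb{C}^n$, $n\geq 2$. Homburg and Nassiri
\cite{HN} found pairs of diffeomorphisms of any closed manifold which act
robustly minimally. We know of no earlier proof of Corollary~\ref{cor-main}(a)
in any of the four cases.

We take our strategy from \cite{JM}. There the second generator $g$ is sought in
a Baire space adapted to $f$. A word in $f$ and a power of $g$ carries a given
configuration to a place where $g$ is still undetermined, and the required
behaviour is built into $g$ at that place. In \cite{JM} this is done infinitely
often, which smoothness does not allow here. We do it on just five balls. Four
of them give $\overline{\langle f,g\rangle}$ enough local flows, and the fifth
gives it an element with small support.

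Several auxiliary ideas are also borrowed. Lemma~\ref{lem-universal} is a
version of MacLane's universal function \cite{Ma}, and Lemma~\ref{lem-generic}
is a version for jets of Lobry's generic controllability theorem \cite{Lo}. The
displacement argument in Lemma~\ref{lem-local} is the usual one from proofs of
simplicity; see \cite{Ep}. The proof of Lemma~\ref{lem-sweep} uses
cross-sections as in \cite{BW}, and the lifting step of symplectic folding
\cite{LM}.

Section~\ref{sec-prelim} contains notation and three general lemmas. In
Section~\ref{sec-baire} we construct a Baire space of vector fields from $f$,
and in Section~\ref{sec-support} we find words with small support. The proofs of
Theorem~\ref{thm-main} and Corollary~\ref{cor-main} are completed in
Section~\ref{sec-dense}.

\section{Preliminaries}\label{sec-prelim}

Maps act on the left, and supports are closed sets. For a diffeomorphism $h$ and
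vector fields $V,W$, we have $he^Vh^{-1}=e^{h_*V}$ and
\begin{equation}\label{eq-ad}
  \frac{d}{dt}(e^{tW})_*V=-[W,(e^{tW})_*V].
\end{equation}

To treat the four cases together, let $E$ be the vector bundle $TM$,
$\Lambda^{n-2}T^*M$, $M\times\R$ or $TM/\xi$, respectively. We call its sections
\emph{potentials}. A potential $\alpha$ determines a field $\alpha^\sharp\in\g$
as follows. In case (i), $\alpha^\sharp=\alpha$. In cases (ii) and (iii), the
contraction of $\alpha^\sharp$ with $\mu$ or $\omega$ is $d\alpha$. In case
(iv), $\alpha^\sharp$ is the unique contact field which projects to $\alpha$.

The map $\alpha\mapsto\alpha^\sharp$ is a linear differential operator of order
at most $1$ with image $\g$, and it commutes with the action of $\Aut(M)$. Hence
$[V,\alpha^\sharp]=(\mathcal{L}_V\alpha)^\sharp$ for $V\in\g$, where
$\mathcal{L}_V$ is the Lie derivative. We always cut off and glue fields in $\g$
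by means of their potentials.

Suppose that $V\in\g$ and $V(x)\neq 0$. Choose coordinates centred at $x$ in
which $V=\partial_1$, and transport a frame of $E$ from $\{x_1=0\}$ by the flow
of $V$. In this trivialisation,
\begin{equation}\label{eq-chart}
  [V,\alpha^\sharp]=(\partial_1\alpha)^\sharp .
\end{equation}
We refer to these coordinates and this trivialisation as a \emph{$V$-chart}.

For an open set $U$, let $\g(U)$ consist of the fields $\alpha^\sharp$ with
$\supp\alpha\subseteq U$, and let $G(U)$ be the group generated by their flows.
These fields span every tangent space of $U$, and so $G(U)$ is transitive on
each component of $U$. If $n\geq 2$, then deleting finitely many points does not
disconnect a component. By moving one point at a time, we can therefore use
$G(U)$ to move finitely many points of $U$ into any open set which meets their
components.

The $2$-jets at $x$ of the fields in $\g$ form a vector space $J_x$. Since $G$
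is transitive, these spaces form a vector bundle over $M$, whose rank we denote
by $d$. Likewise, the $1$-jets form a vector bundle, of rank greater than $n$.

For a closed subgroup $H$ of $\Diff(M)$, let $\Lie(H)$ be the set of vector
fields $V$ such that $e^{tV}\in H$ for all $t\in\R$.

\begin{lem}\label{lem-lie}
  Let $H$ be a closed subgroup of $\Diff(M)$. If $c$ is a smooth path in $H$,
  defined near $0$, with $c(0)=\id$, then $c'(0)\in\Lie(H)$. Moreover, $\Lie(H)$
  is a closed linear space of vector fields, invariant under $H$.
\end{lem}

\begin{proof}
  The maps $c(t/m)^m$ converge uniformly to $e^{tc'(0)}$ as $m\to\infty$, by the
  convergence of one-step methods for ordinary differential equations. The same
  result applies, on compact sets, to the path induced by $c$ on the bundle of
  $k$-jets of charts of $M$. This gives convergence in $C^k$ for every $k$, and
  proves the first assertion. Applying it to $e^{tV}e^{tW}$ shows that $\Lie(H)$
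  is closed under addition. It is closed because $V\mapsto e^{tV}$ is
  continuous, and the remaining assertions are clear.
\end{proof}

Define group words by $w_0=a_0$ and $w_m=a_mw_{m-1}a_m^{-1}w_{m-1}^{-1}$. The
word $w_m$ has length at most $4^m$, and it becomes trivial if any one of the
letters $a_0,\ldots,a_m$ is deleted throughout. We fix a Riemannian metric on
$M$.

\begin{lem}\label{lem-commutator}\mbox{}
  \begin{enumerate}[\rm (a)]
    \item Suppose that none of $a_0,\ldots,a_m\in\Diff(M)$ moves any point by
      more than $\eta$, and that some $a_j$ is the identity on the closed ball
      of radius $4^m\eta$ about $x$. Then $w_m(a_0,\ldots,a_m)$ fixes $x$.
    \item Suppose that $[A_m,[\ldots,[A_1,A_0]\ldots]]\neq 0$. Then
      $w_m(e^{\delta A_0'},\ldots,e^{\delta A_m'})\neq\id$ whenever $\delta>0$
      is small enough and each $A_j'$ is close enough to $A_j$.
  \end{enumerate}
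\end{lem}

\begin{proof}
  (a) When the word is applied to $x$ one letter at a time, all intermediate
  points lie in the given ball. So $a_j$ can be deleted without changing the
  result.

  (b) Take a chart centred at a point $x$ where the bracket is non-zero, and put
  \[
    F(t_0,\ldots,t_m)=w_m(e^{t_0A_0'},\ldots,e^{t_mA_m'})(x).
  \]
  By induction on $m$, the derivative of $F$ in $t_0$ at $t_0=0$ is the value at
  $x$ of
  \[
    \big((e^{t_mA'_m})_*-1\big)\cdots\big((e^{t_1A'_1})_*-1\big)A'_0 .
  \]
  Hence $\partial_0\cdots\partial_mF(0)=\pm[A_m',[\ldots,[A_1',A_0']\ldots]](x)$
  by \eqref{eq-ad}. Since $F$ vanishes whenever some $t_j$ does,
  $F(\delta,\ldots,\delta)$ is the integral of $\partial_0\cdots\partial_mF$
  over $[0,\delta]^{m+1}$. The integrand depends continuously on the $t_j$ and
  the $A_j'$, and so the integral is non-zero under the stated conditions.
\end{proof}

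\begin{lem}\label{lem-transversality}
  Let $\cE$ be a separable Fr\'echet space and let $\cB\subseteq\cE\times M$.
  Suppose that near every point of $\cB$ there is a smooth map $\Psi$ to a
  Euclidean space such that
  \begin{enumerate}[\rm (a)]
    \item the derivative of $\Psi$ along $\cE$ is surjective at that point;
    \item $\Psi$ maps $\cB$ into a closed set $\Delta$ which is a finite union
      of submanifolds of codimension greater than $n$.
  \end{enumerate}
  Then the projection of $\cB$ to $\cE$ is meagre.
\end{lem}

\begin{proof}
  Given a point of $\cB$, choose a finite-dimensional subspace $F$ of $\cE$ on
  which the derivative in (a) is surjective. It remains surjective on a
  neighbourhood $\mathcal{N}\times Q$ of the point, with $\mathcal{N}$ closed
  and $Q$ compact. The projection $P$ of
  $\Psi^{-1}(\Delta)\cap(\mathcal{N}\times Q)$ to $\cE$ is closed. For every
  $\alpha\in\cE$, the set $P\cap(\alpha+F)$ is covered by smooth images of
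  manifolds of dimension less than $\dim F$, and so is null in $\alpha+F$. Thus
  $P$ is nowhere dense. Countably many such neighbourhoods cover $\cB$.
\end{proof}

\section{A Baire space of vector fields}\label{sec-baire}

For the rest of the paper, fix $f\in\Aut(M)\setminus\{\id\}$, and let
\[
  \Omega=\{x\in M: f(x)\neq x\}.
\]
This set is non-empty, open and $f$-invariant. An orbit of $X$ which misses
$\Omega$ is invariant under both $f$ and the flow of $X$, and so our first task
is to exclude such orbits.

\begin{lem}\label{lem-sweep}
  There is $X_0\in\g$, with finitely many zeros, all of whose orbits meet
  $\Omega$.
\end{lem}

The proof of Lemma~\ref{lem-sweep} distinguishes between the four structures. It
is independent of the other arguments, and is given at the end of the paper. The
next lemma provides the two fields that will be built into $X$.

\begin{lem}\label{lem-universal}
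  Every non-empty open subset of $M$ contains a closed coordinate ball
  $\overline{B_0}$ for which there are $A,C\in\g$ such that
  \begin{enumerate}[\rm (a)]
    \item $A=\partial_1$ near $\overline{B_0}$, and $C$ has no zeros on
      $\overline{B_0}$;
    \item every field in $\g$ can be $C^\infty$-approximated on $\overline{B_0}$
      by fields of the form $\ad_A^kC$, where $k\geq 0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose $A\in\g$ which is non-zero at a point of the open set, and let $B_0$ be
  a small round ball about the origin of an $A$-chart there. The potentials on
  $\overline{B_0}$ form a separable Fr\'echet space in which the polynomials are
  dense. Let $I$ denote integration in $x_1$ from $0$. For polynomials $P$ and
  $Q$ we have $P+I^kQ\to P$, while $\partial_1^k(P+I^kQ)=Q$ for large $k$.

  It follows that, for every non-empty open set $\mathcal{U}$ of potentials,
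  those $\beta$ with $\partial_1^k\beta\in\mathcal{U}$ for some $k$ form a dense
  open set. By Baire's theorem, the sequence $(\partial_1^k\beta)_k$ is dense
  for a dense set of $\beta$. Choose such a $\beta$ so close to a potential of
  $A$ that $\beta^\sharp$ has no zeros on $\overline{B_0}$. Extend $\beta$ to
  $M$ and put $C=\beta^\sharp$. Then (b) follows from \eqref{eq-chart}.
\end{proof}

We now modify the field $X_0$ of Lemma~\ref{lem-sweep}. Put $Y_0=(f^{-1})_*X_0$,
and choose a point of $\Omega$ where $Y_0$ is non-zero. In a $Y_0$-chart at this
point, choose an open cube $U$ and a closed cube $T\subseteq U$, both centred at
the origin, with
\[
  U\subseteq\Omega\qquad\text{and}\qquad U\cap f(U)=\varnothing .
\]
Choose a small $\tau>0$, and apply Lemma~\ref{lem-universal} to a small
neighbourhood of the origin. We obtain $B_0$, $A$ and $C$ such that
$e^{tY_0}(\overline{B_0})\subseteq\Int T$ for $0\leq t\leq 3\tau$, and such that
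the balls
\[
  B_i=e^{i\tau Y_0}(B_0),\qquad i=0,1,2,3,
\]
have disjoint closures. Let $Z\subseteq T$ be a fifth closed ball, disjoint from
these closures, and put
\[
  V_0=A,\qquad V_1=\sqrt2\,A,\qquad V_2=C,\qquad V_3=\sqrt2\,C .
\]
By gluing potentials, choose $X_1\in\g$ such that
\[
  X_1=X_0 \text{ outside } U,\qquad
  X_1=(e^{i\tau Y_0})_*V_i \text{ on } \overline{B_i},\qquad
  X_1=0 \text{ on } Z .
\]

Let $\Phi=Z\cup\overline{B_0}\cup\cdots\cup\overline{B_3}\cup f(T)$, and let
$\cE$ be the Fr\'echet space of potentials which vanish on $\Phi$. For
$\alpha\in\cE$ we always write
\[
  X=X_1+\alpha^\sharp\qquad\text{and}\qquad Y=(f^{-1})_*X .
\]
Since $\Phi$ is the closure of its interior, $X=X_1$ on $\Phi$. Thus $X$
vanishes on $Z$ and has no zeros on $\Phi\setminus Z$. Also $Y=Y_0$ on $T$, and
therefore
\begin{equation}\label{eq-planted}
  (e^{-i\tau Y})_*X=V_i\quad\text{on } B_0,\qquad i=0,1,2,3 .
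\end{equation}

Let $\cV$ be the set of $\alpha\in\cE$ for which every orbit of $X$ meets
$\Omega$. This set is open, because $M\setminus\Omega$ is compact. It contains
$0$, because an orbit of $X_1$ which misses $\Omega$ would be an orbit of $X_0$.
So $\cV$ is a non-empty Baire space. Finally, put
\[
  \Omega'=\Omega\setminus\big(f^{-1}(T)\cup T\cup f(T)\big).
\]
Note that $U\setminus T\subseteq\Omega'$, and that $x$ and $f(x)$ are distinct
points outside $\Phi$ for every $x\in\Omega'$.

\begin{lem}\label{lem-generic}
  For all $\alpha$ in a comeagre subset of $\cV$, the following hold:
  \begin{enumerate}[\rm (a)]
    \item the $1$-jet of $X$ is non-zero at every point outside $Z$;
    \item for every $x\in\Omega'$, each element of $J_x$ is the $2$-jet of a
      field in the Lie algebra generated by $X$ and $Y$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We apply Lemma~\ref{lem-transversality} to the sets of pairs $(\alpha,x)$ at
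  which these conditions fail, using local trivialisations of the jet bundles.

  Condition (a) can fail only at points $x\notin\Phi$, where the jet of $\alpha$
  is unconstrained. Take $\Psi$ to be the $1$-jet of $X$ at $x$, and
  $\Delta=\{0\}$.

  We divide the pairs at which (b) fails into three sets. For those with
  $X(x)=Y(x)=0$, take $\Psi=(X(x),Y(x))$ and $\Delta=\{0\}$. The derivative is
  surjective because $\alpha$ can be varied independently near $x$ and near
  $f(x)$.

  For those with $X(x)\neq 0$, let $\Psi$ be the $d\times(d+n)$ matrix whose
  columns are the $2$-jets at $x$ of the fields $\ad_X^{4i}Y$, for
  $0\leq i<d+n$. Let $\Delta$ be the set of matrices of rank less than $d$,
  which has codimension $n+1$. By varying $\alpha$ near $f(x)$, we can add an
  arbitrary germ $\beta^\sharp$ to the germ of $Y$ at $x$, without changing the
  germ of $X$ at $x$. In an $X$-chart, this adds the $2$-jet of
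  $(\partial_1^{4i}\beta)^\sharp$ to column $i$. The $3$-jets of the potentials
  $\partial_1^{4i}\beta$ involve disjoint sets of Taylor coefficients of
  $\beta$, and so they can be prescribed independently. Hence the derivative of
  $\Psi$ is surjective.

  For the pairs with $Y(x)\neq 0$, exchange $X$ and $Y$ in this argument, and
  vary $\alpha$ near $x$.
\end{proof}

\section{Words with small support}\label{sec-support}

Fix $\alpha\in\cV$ which satisfies (a) and (b) of Lemma~\ref{lem-generic}. For a
positive integer $N$, put
\[
  \delta=\tau/N,\qquad g=e^{\delta X},\qquad \Gamma_N=\langle f,g\rangle .
\]
The aim of this section is the following proposition.

\begin{prop}\label{prop-support}
  Let $B'$ be a non-empty open subset of $M$. For all sufficiently large $N$,
  the $\Gamma_N$-translates of $B'$ cover $M$, and $\Gamma_N$ contains a
  non-identity element which fixes every point outside $B'$.
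\end{prop}

We first study the larger group $L$ generated by $f$ and the whole flow of $X$.
Let $\cX=\{\gamma_*X:\gamma\in L\}$, and let $\fa\subseteq\g$ be the Lie algebra
generated by $\cX$. Both are $L$-invariant, $Y\in\cX$, and the flows of the
fields in $\cX$ lie in $L$.

\begin{lem}\label{lem-transitive}
  For every $x\in M$, each element of $J_x$ is the $2$-jet of a field in $\fa$,
  and the fields in $\cX$ span $T_xM$. The group $L$ is transitive on $M$.
\end{lem}

\begin{proof}
  The flow of $X$ moves any point into $\Omega$. A point of
  $\Omega\setminus\Omega'$ is moved into $T$ by a power of $f$. Since
  $Y=\partial_1$ on the cube $T$, the flow of $Y$ then moves it into
  $U\setminus T$. So every $L$-orbit meets $\Omega'$, and the first assertion
  follows from Lemma~\ref{lem-generic}(b).

  The closed linear span of $\cX$ is $L$-invariant. By \eqref{eq-ad}, it is
  invariant under brackets with members of $\cX$, and so it contains $\fa$.
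  Hence $\cX$ spans every tangent space. The $L$-orbits are therefore open, and
  $M$ is connected.
\end{proof}

\begin{lem}\label{lem-separate}
  For distinct $p,q\in M$, there is $\gamma\in L$ such that $q\in\gamma(\Int Z)$
  and $p\notin\gamma(Z)$.
\end{lem}

\begin{proof}
  Choose $A_1,\ldots,A_k\in\cX$ which span every tangent space, and put
  $u(t)=e^{t_1A_1}\cdots e^{t_kA_k}\in L$ for $t\in\R^k$. Consider the vector
  bundle of pairs $(x,t)$ with $t$ orthogonal to the kernel of
  $s\mapsto\sum s_iA_i(x)$. By the inverse function theorem,
  $(x,t)\mapsto(x,u(t)x)$ maps a neighbourhood of its zero section
  diffeomorphically onto a neighbourhood of the diagonal of $M\times M$. So
  there is a continuous function $t(x,y)$, defined near the diagonal, with
  $u(t(x,y))x=y$.

  The constant map $Z\to\{q\}$ is homotopic in $M$ to the inclusion of $Z$.
  Subdivide such a homotopy finely, and multiply the elements $u(t(x,y))$ given
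  by its consecutive steps. This yields a continuous family $(u_z)_{z\in Z}$ in
  $L$ with $u_z(q)=z$.

  Suppose that $u_z(p)\in Z$ for all $z\in\Int Z$. Then $z\mapsto u_z(p)$ is a
  continuous map from the closed ball $Z$ to itself. By Brouwer's theorem,
  $u_z(p)=z=u_z(q)$ for some $z$, which is impossible. Hence $u_z(p)\notin Z$
  for some $z\in\Int Z$, and we take $\gamma=u_z^{-1}$.
\end{proof}

A vector field is \emph{flat} at $p$ if its Taylor series at $p$ is zero.

\begin{lem}\label{lem-ideals}
  Let $I$ and $I'$ be ideals of $\fa$, each containing a field which is not flat
  at $p$. Then the ideal $[I',I]$ contains a field which is non-zero at $p$.
\end{lem}

\begin{proof}
  Work in a chart centred at $p$. Suppose that $W\in I$ has leading homogeneous
  term $P$, of degree $k\geq 1$. For $V\in\fa$ we have
  $[V,W]=\partial_{V(p)}P+O(|x|^k)$, and $V(p)$ is arbitrary by
  Lemma~\ref{lem-transitive}. So the order of vanishing can be lowered. It
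  follows that there are $W\in I$ and $W'\in I'$ whose values $v$ and $v'$ at
  $p$ are non-zero.

  Choose a function $\ell$ with $\ell(p)=0$ and $d\ell(v)\,d\ell(v')\neq 0$. In
  case (iv), require also that $d\ell$ is non-zero on $\xi_p$. We claim that
  $\g$ contains a field of the form $\ell^2V+O(|x|^3)$ with $V(p)\neq 0$. In
  case (i) this is clear. In the other cases there is a potential $\beta$ with
  $(\ell\beta)^\sharp(p)\neq 0$, and the Leibniz rule gives
  \[
    (\ell^3\beta)^\sharp=3\ell^2(\ell\beta)^\sharp-2\ell^3\beta^\sharp .
  \]
  This proves the claim. By Lemma~\ref{lem-transitive}, some $Q\in\fa$ has the
  same form. Then $[W',[W,Q]]\in[I',I]$, and the value of this field at $p$ is
  $2\,d\ell(v)\,d\ell(v')V(p)\neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-support}]
  Write an element $\gamma\in L$ as a product of maps $f^{\pm1}$ and $e^{tX}$,
  and replace each $t$ by a nearest multiple of $\tau/N$. This gives elements
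  $\gamma^{(N)}\in\Gamma_N$ which converge to $\gamma$ as $N\to\infty$.

  By Lemma~\ref{lem-transitive}, finitely many $L$-translates of a relatively
  compact open subset of $B'$ cover $M$. The corresponding
  $\Gamma_N$-translates of $B'$ cover $M$ for large $N$. This proves the first
  assertion.

  Fix $p\in B'$. By Lemma~\ref{lem-separate} and compactness, there is a finite
  set $F\subseteq L$ such that the sets $\gamma(\Int Z)$, $\gamma\in F$, cover
  $M\setminus B'$, and $p\notin\gamma(Z)$ for all $\gamma\in F$. By
  Lemma~\ref{lem-generic}(a), none of the fields $\gamma_*X$ with $\gamma\in F$
  is flat at $p$. Repeated use of Lemma~\ref{lem-ideals} shows that an iterated
  bracket of the ideals they generate is non-zero.

  This bracket is spanned by Lie monomials in members of $\cX$, in each of which
  every field $\gamma_*X$ with $\gamma\in F$ occurs. One of these monomials is
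  non-zero. By the Jacobi identity, it is a linear combination of nested
  brackets of the same entries. We obtain $\gamma_0,\ldots,\gamma_m\in L$ such
  that the fields $A_j=(\gamma_j)_*X$ satisfy
  \[
    [A_m,[\ldots,[A_1,A_0]\ldots]]\neq 0
    \qquad\text{and}\qquad
    M\setminus B'\subseteq\bigcup_{j=0}^m\gamma_j(\Int Z).
  \]

  Put $a_j=\gamma_j^{(N)}g\,(\gamma_j^{(N)})^{-1}$ and
  $y=w_m(a_0,\ldots,a_m)\in\Gamma_N$. Then $a_j$ is the time-$\delta$ map of
  $(\gamma_j^{(N)})_*X$, and this field converges to $A_j$. By
  Lemma~\ref{lem-commutator}(b), $y\neq\id$ for large $N$.

  By compactness there is $\rho>0$ such that, for all large $N$, the closed
  $\rho$-ball about any point of $M\setminus B'$ lies in one of the sets
  $\gamma_j^{(N)}(Z)$. The map $a_j$ is the identity on this set, and all of the
  $a_j$ converge to the identity. By Lemma~\ref{lem-commutator}(a), $y$ fixes
  $M\setminus B'$ pointwise for large $N$.
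\end{proof}

\section{Dense subgroups}\label{sec-dense}

We will prove the following more precise version of Theorem~\ref{thm-main}. That
theorem follows by taking the field $\tau X$.

\begin{thm}\label{thm-precise}
  For all $\alpha$ in a comeagre subset of $\cV$, the field
  $X=X_1+\alpha^\sharp$ satisfies $e^{\tau X/N}\in D_f$ for all sufficiently
  large $N$.
\end{thm}

We keep the notation of Section~\ref{sec-support}. Choose open balls $B'$ and
$B$, concentric with $B_0$, such that $\overline{B'}\subseteq B$ and
$\overline{B}\subseteq B_0$. Fix any $N$ which is so large that the conclusions
of Proposition~\ref{prop-support} hold for $B'$, and
\begin{equation}\label{eq-margin}
  e^{sV}(\overline B)\subseteq B_0
  \qquad\text{for } V\in\{A,C\}\text{ and } |s|\leq 2\delta .
\end{equation}
Put $H=\overline{\Gamma_N}$ and $\h=\Lie(H)$. We have to show that
$G\subseteq H$.

\begin{lem}\label{lem-conjugate}
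  Let $h\in H$ have support in $B$, let $V\in\{A,C\}$, and let $|t|\leq\delta$.
  Then $e^{tV}he^{-tV}\in H$.
\end{lem}

\begin{proof}
  We have $e^{i\tau Y}=f^{-1}g^{iN}f$, and so $H$ contains the elements
  \[
    u_i=e^{-i\tau Y}g\,e^{i\tau Y},\qquad i=0,1,2,3 .
  \]
  By \eqref{eq-planted}, $u_i$ is the time-$\delta$ map of a field which equals
  $V_i$ on $B_0$.

  Let $S$ be the closed set of those $s\in[-2\delta,2\delta]$ for which
  $h_s=e^{sV}he^{-sV}$ belongs to $H$. Suppose that $s\in S$, that
  $r\in\{\delta,-\sqrt2\,\delta\}$, and that $|s+r|\leq2\delta$. By
  \eqref{eq-margin}, one of the maps $u_i^{\pm1}$ agrees with $e^{rV}$ on
  $e^{sV}(\overline B)$, which contains the support of $h_s$. This map
  conjugates $h_s$ to $h_{s+r}$, and so $s+r\in S$.

  Starting from $0\in S$, repeatedly add $\delta$ if the current value is
  negative, and subtract $\sqrt2\,\delta$ otherwise. This rule is an irrational
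  rotation of the interval $[-\sqrt2\,\delta,\delta)$. Its orbits are dense, and
  so $S$ contains $[-\delta,\delta]$.
\end{proof}

\begin{lem}\label{lem-ideal}
  The space $\fj=\{W\in\g\cap\h:\supp W\subseteq B\}$ is an ideal of $\g$. For
  every $x\in B$, some field in $\fj$ is non-zero at $x$.
\end{lem}

\begin{proof}
  Let $W\in\fj$ and $V\in\{A,C\}$. Applying Lemma~\ref{lem-conjugate} to the
  flow of $W$ gives
  \begin{equation}\label{eq-push}
    (e^{tV})_*W\in\h\qquad\text{for } |t|\leq\delta .
  \end{equation}
  Since $\h$ is a closed linear space, differentiation gives $[V,W]\in\h$, and
  hence $[V,W]\in\fj$. By the Jacobi identity, $[\ad_A^kC,W]\in\fj$ for all $k$.
  A bracket with $W$ has support in $\supp W$, and depends continuously on the
  restriction of the other field to $\overline{B_0}$. So
  Lemma~\ref{lem-universal}(b) shows that $[\g,W]\subseteq\fj$.

  Let $y\in\Gamma_N$ be the element given by Proposition~\ref{prop-support}. By
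  Lemma~\ref{lem-conjugate}, the path $t\mapsto e^{tA}ye^{-tA}y^{-1}$ lies in
  $H$ for small $t$. Lemma~\ref{lem-lie} now gives $A-y_*A\in\fj$. If this field
  were zero, then $y$ would commute with the flow of $A$. But this flow moves
  every point of $B$ out of $B$, and so $y$ would be the identity. Hence the set
  $R$ of points of $B$ where some field in $\fj$ is non-zero is not empty.

  Let $x\in R$, and take $W\in\fj$ with $W(x)\neq0$. By \eqref{eq-chart} in a
  $W$-chart, $\fj$ contains fields $[W,\beta^\sharp]$ which are non-zero at $x$
  and have arbitrarily small support. By \eqref{eq-push}, it follows that
  $e^{tV}(x)\in R$ whenever $V\in\{A,C\}$, $|t|\leq\delta$ and $e^{tV}(x)\in B$.
  The Lie algebra generated by $A$ and $C$ spans every tangent space of $B$, by
  Lemma~\ref{lem-universal}(b). By Chow's theorem \cite{Ch}, any two points of
  $B$ are therefore joined inside $B$ by a finite sequence of arcs of orbits of
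  $A$ and $C$. Thus $R=B$.
\end{proof}

\begin{lem}\label{lem-local}
  Every $x\in M$ has an open neighbourhood $O$ with
  $[\g(O),\g(O)]\subseteq\h$.
\end{lem}

\begin{proof}
  The $H$-translates of $B$ cover $M$, and $H$ preserves both $\g$ and $\h$. So
  we may assume that $x\in B$. Take $W\in\fj$ with $W(x)\neq 0$, and choose $t$
  and an open neighbourhood $O$ of $x$ with $e^{tW}(O)\cap O=\varnothing$. For
  $V\in\g(O)$, equation \eqref{eq-ad} gives
  \[
    V-(e^{tW})_*V=\Big[W,\int_0^t(e^{sW})_*V\,ds\Big].
  \]
  The integral belongs to $\g$, as one sees by integrating potentials, and so
  the left-hand side belongs to $\fj$. Any $V'\in\g(O)$ commutes with
  $(e^{tW})_*V$, because their supports are disjoint. Hence
  $[V',V]=[V',V-(e^{tW})_*V]\in\fj\subseteq\h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-precise}]
  Cover $M$ by the sets $O$ of Lemma~\ref{lem-local}. Choose a finite partition
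  of unity $(\chi_i)$ so fine that any two of the supports which intersect lie
  in a common member of the cover. For any potentials $\beta$ and $\beta'$, we
  have
  \[
    [\beta^\sharp,(\beta')^\sharp]
    =\sum_{i,j}[(\chi_i\beta)^\sharp,(\chi_j\beta')^\sharp]\in\h .
  \]
  Thus $H$ contains the group generated by the flows of the fields in $[\g,\g]$.
  This is a non-trivial normal subgroup of $G$, and so it equals $G$ by
  Theorem~\ref{thm-simple}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
  For (a), apply Theorem~\ref{thm-main} to a non-identity element of $G$ close
  to the identity, and take $N$ large. One element does not suffice, since $G$
  is not abelian. Part (b) follows from case (i), since in that case $G$ is
  dense in the identity component of the group of $C^r$-diffeomorphisms.

  For (c), note that $\pi_0\Diff(M)$ is a discrete quotient of $\Diff(M)$, so
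  the condition is necessary. Conversely, lift $k\geq 1$ generators of this
  quotient to $f_1,\ldots,f_k$ with $f_1\neq\id$, and adjoin an element of
  $D_{f_1}$. The closure of the resulting group contains the identity component
  and meets every component.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem-sweep}}

If $n=1$, then any field without zeros will do, so suppose that $n\geq 2$.
Finitely many fields in $\g$ span every tangent space. By Sard's theorem, some
linear combination $W$ of them has finitely many zeros. After replacing $W$ by
$h_*W$ for a suitable $h\in G(M)$, we may assume that these zeros lie in
$\Omega$. It suffices to find $h\in G$ such that $h(\Omega)$ meets every orbit
of $W$, since we can then take $X_0=(h^{-1})_*W$.

Let $S$ be a compact subset of a hypersurface transverse to $W$. We say that $S$
is \emph{compressible}, with \emph{centre} $s\in S$, if the following holds. For
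all open sets $P\supseteq S$ and $O\ni s$, there is $h\in G(P)$ such that $h(O)$
meets every orbit of $W$ which meets $S$. This property is preserved by the flow
of $W$.

\begin{lem}\label{lem-compress}
  If $W(x)\neq 0$, then $x$ lies on a hypersurface $\Sigma$, transverse to $W$,
  in which every point has arbitrarily small compressible neighbourhoods.
\end{lem}

\begin{proof}
  In every case $\Sigma$ will be a small piece of $\{x_1=0\}$, in suitable
  coordinates centred at $x$.

  \emph{Cases} (i) \emph{and} (ii). Choose coordinates in which $W(x)$ is
  transverse to $\{x_1=0\}$ and, in case (ii), $\mu$ is the standard volume
  form. After a translation, the given point of $\Sigma$ is the origin. Let $S$
  be a small closed round ball about it in $\Sigma$. The divergence-free field
  \[
    (n-1)x_1\partial_1-\sum_{i\geq 2}x_i\partial_i
  \]
  has a local potential, and its flow contracts $S$ within itself to the origin.
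  Cut off the potential to obtain $V\in\g(P)$ which equals this field near $S$.
  For large $t$ we have $e^{tV}(S)\subseteq O$, and we take $h=e^{-tV}$.

  \emph{Case} (iv). Choose Darboux coordinates with
  $\xi=\ker(dz-\sum y_i\,dx_i)$, and a coordinate function $\ell$ with
  $d\ell(W(x))\neq 0$. The contact field with Hamiltonian $y_1\ell$ vanishes at
  the origin, and its $\partial_{x_1}$-component is a non-zero multiple of
  $\ell$. After composing the chart with its flow for a short time, we may
  therefore assume that $W(x)$ is transverse to $\{x_1=0\}$.

  The contact transformations
  \[
    (x_i,y_i,z)\mapsto\Big(x_i+a_i,\ y_i+b_i,\ z+c+\sum b_jx_j\Big),
    \qquad a_1=0,
  \]
  act transitively on this hyperplane, so we may assume that the given point is
  the origin. Now argue as before, using the contact field
  $-\sum(x_i\partial_{x_i}+y_i\partial_{y_i})-2z\partial_z$.

  \emph{Case} (iii). Choose Darboux coordinates
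  $(x_1,y_1,z)\in\R^2\times\R^{n-2}$ in which $W=\partial_{x_1}$. After a
  translation, the given point is the origin. Let $S=\{0\}\times I\times K$,
  where $I$ is a small closed interval and $K$ is a small closed ball, both
  centred at $0$. Given $P$ and $O$, choose an open rectangle
  $R\supseteq\{0\}\times I$ and an open ball $K'\supseteq K$ with
  $R\times K'\subseteq P$. Choose a neighbourhood $O_1\times O_2\subseteq O$ of
  the origin with $\overline{O_2}\subseteq K'$.

  By cutting off linear Hamiltonians, we find $H_1,\ldots,H_k\in C_c^\infty(K')$
  whose time-one maps $\kappa_i$ satisfy $K\subseteq\bigcup_i\kappa_i(O_2)$.
  Choose distinct numbers $t_1,\ldots,t_k$ so small that $(t_i,0)\in O_1$ and
  that the segments $\sigma_i=\{t_i\}\times I$ lie in $R$. Let $R_i\subseteq R$
  be disjoint open neighbourhoods of these segments.

  The flow of the Hamiltonian $(x_1-t_i)y_1$ contracts $\sigma_i$ to $(t_i,0)$
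  and preserves $z$. Cutting it off and reversing time gives
  $\lambda_i\in G(R_i\times K')$ with
  $\lambda_i(O)\supseteq\sigma_i\times O_2$. Let $\chi_i\in C_c^\infty(R_i)$
  equal $1$ near $\sigma_i$. The time-one map $\nu_i$ of the Hamiltonian
  $\chi_i(x_1,y_1)H_i(z)$ acts on $\sigma_i\times K'$ as $\id\times\kappa_i$.
  The maps $\nu_i\lambda_i$ have disjoint supports, and so their product $h$
  satisfies
  \[
    h(O)\supseteq\bigcup_{i=1}^k\sigma_i\times\kappa_i(O_2).
  \]
  The orbit through a point $(0,y_1,z)$ of $S$ contains $(t_i,y_1,z)$ for every
  $i$. It therefore meets $h(O)$.
\end{proof}

\begin{lem}\label{lem-sections}
  Let $K$ be a compact set containing no zero of $W$, and let $\varepsilon>0$.
  Then there are finitely many disjoint compressible sets, each of diameter less
  than $\varepsilon$, whose union meets every orbit of $W$ which meets $K$.
\end{lem}

\begin{proof}
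  Cover $K$ by finitely many sets $\{e^{tW}(x):x\in Q,\ |t|\leq\theta\}$. Here
  $\theta>0$, the set $Q$ is a compact subset of a hypersurface $\Sigma$ as in
  Lemma~\ref{lem-compress}, and the flow embeds
  $\Sigma\times(-2\theta,2\theta)$ in $M$. We deal with these sets one at a
  time.

  Let $x\in Q$. By transversality and compactness, the arc
  $\{e^{tW}(x):|t|\leq\theta\}$ meets the compressible sets chosen so far in
  finitely many points. Hence there are a compressible neighbourhood $S_x$ of
  $x$ in $\Sigma$, and an open interval of times $t\in(-\theta,\theta)$, for
  which $e^{tW}(S_x)$ misses those sets and has diameter less than
  $\varepsilon$. Finitely many of the $S_x$ cover $Q$. Choose distinct times for
  them, and add the resulting sets $e^{tW}(S_x)$ to the collection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-sweep}]
  Let $\Lambda$ be an open neighbourhood of the zeros of $W$ with
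  $\overline\Lambda\subseteq\Omega$. Apply Lemma~\ref{lem-sections} with
  $K=M\setminus\Lambda$, and with $\varepsilon$ less than the distance from
  $\overline\Lambda$ to $M\setminus\Omega$. Let $F$ be the union of
  $\overline\Lambda$ and those of the resulting sets which lie in $\Omega$.
  Denote the remaining sets by $S_1,\ldots,S_k$, and their centres by
  $s_1,\ldots,s_k$. These sets are disjoint from $F$, and every orbit of $W$
  meets $F\cup S_1\cup\cdots\cup S_k$.

  Since $F$ is a compact subset of $\Omega$ and $M$ is connected, every
  component of $M\setminus F$ meets $\Omega$. So there is
  $h_0\in G(M\setminus F)$ such that $h_0(\Omega)$ contains $s_1,\ldots,s_k$.
  Choose disjoint open neighbourhoods $P_i\subseteq M\setminus F$ of the sets
  $S_i$. By compressibility, there are $h_i\in G(P_i)$ such that
  $h_i(P_i\cap h_0(\Omega))$ meets every orbit which meets $S_i$.

  Put $h=h_1\cdots h_kh_0$. Then $h(\Omega)$ contains $F$ and each of the sets
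  $h_i(P_i\cap h_0(\Omega))$. Hence $h(\Omega)$ meets every orbit of $W$, as
  required.
\end{proof}

\end{document}
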